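\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theoremlet}{Theorem}
\renewcommand{\thetheoremlet}{\Alph{theoremlet}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{convention}[lemma]{Convention}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\chiqc}{\chi_{\mathrm{qc}}}
\newcommand{\chiq}{\chi_{\mathrm{q}}}
\newcommand{\xitr}{\xi_{\mathrm{tr}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nb}{\mathrm{N}}

\title{Quantum colorings of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that commuting-operator strategies color almost every graph with polynomially fewer colors than classical ones. For fixed $p$, the commuting quantum chromatic number of $G(n,p)$ is $O(n^{3/4}\log n)$, while its chromatic number has order $n/\log n$. This disproves the commuting-operator form of a conjecture of Cameron, Montanaro, Newman, Severini and Winter. For random $d$-regular graphs, and for Erd\H{o}s--R\'enyi graphs of average degree $\log n\le d\le n^{1/3-\eta}$, we find the true exponent: the tracial rank has order $\sqrt d$, and so does the commuting quantum chromatic number up to a factor $\log d$. The strategies come from a trace defined as a sum over planar graphs.
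\end{abstract}

\section*{Introduction}

In the coloring game on a graph $G$, two separated players each receive a vertex and answer with a color. Equal vertices must get equal colors, and adjacent vertices different ones. Classical players need $\chi(G)$ colors to win with certainty. With finite-dimensional entanglement they need $\chiq(G)$ colors \cite{CMNSW}, and with commuting measurements on an arbitrary Hilbert space they need $\chiqc(G)$ \cite{PT,PSSTW}. One has $\chiqc\le\chiq\le\chi$. The gap between $\chiq$ and $\chi$ can be exponential \cite{BCT} and even unbounded \cite{CM}, but the graphs that exhibit such gaps are highly structured.

For typical graphs the evidence has pointed the other way. Lupini, Man\v{c}inska and Roberson proved that almost all graphs have no quantum symmetry \cite{LMR}. Chirvasitu and Wasilewski \cite{CW} extended this to $G(n,p)$ and to random regular graphs, and began the study of random quantum graphs, which also turn out to be quantum rigid \cite{CSW}. For colorings, Cameron, Montanaro, Newman, Severini and Winter asked in 2006 for the quantum chromatic number of $G(n,p)$ and conjectured that it equals the classical one \cite{CMNSW}. For fixed $p$ the latter has order $n/\log n$ \cite{Bol}. Rank-one strategies do need that many colors up to a constant, by the minrank bound of \cite{ABGMM}. For general strategies the known lower bound has order $\sqrt n$ and comes from the Lov\'asz number \cite{MR,PSSTW}. We know of no earlier upper bound below the classical one.

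Our first result is that in the commuting-operator model the conjecture fails by a power of $n$.

\begin{theoremlet}[Theorem \ref{th:dense}]\label{thA}
Fix $p_0<1$. If $p\le p_0$ and $d=np\ge\log n$, then asymptotically almost surely
\[
\chiqc(G(n,p))=O(d^{3/4}\log d).
\]
\end{theoremlet}

Classically, a random graph of large average degree $d$ needs a number of colors of order $d/\log d$ \cite{Bol,Luc,FL}. For sparse graphs we show that the quantum advantage is quadratic, which is as much as the spectral lower bound allows. The statement involves the \emph{tracial rank} $\xitr$ of \cite{PSSTW}, the fractional version of $\chiqc$.

\begin{theoremlet}[Theorem \ref{th:sparse}]\label{thB}
Let $G$ be a random $d$-regular graph with $d\ge3$ fixed, or let $G=G(n,d/n)$ with $\log n\le d\le n^{1/3-\eta}$ for a fixed $\eta>0$. Then asymptotically almost surely
\[
c\sqrt d\le\xitr(G)\le C\sqrt d
\qquad\text{and}\qquad
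c\sqrt d\le\chiqc(G)\le C\sqrt d\,\log d,
\]
with positive constants $c,C$ independent of $d$ and $n$.
\end{theoremlet}

Both theorems follow from a deterministic statement. Call a real symmetric matrix $\eps$ indexed by the vertices of $G$ a \emph{$K$-weighting} if it has zero diagonal, has entries in $[-1,K]$, and equals $-1$ on all edges. Call it \emph{triangle-free} if $\eps_{uv}\eps_{vw}\eps_{wu}=0$ for all $u,v,w$.

\begin{theoremlet}[Theorem \ref{th:main} and Proposition \ref{pr:color}]\label{thC}
Let $G$ have maximum degree $\Delta\ge2$ and a $K$-weighting of operator norm at most $\lambda$. Then
\[
\xitr(G)\le C_K\lambda^{3/2}
\qquad\text{and}\qquad
\chiqc(G)\le C_K\lambda^{3/2}\log\Delta .
\]
If the weighting is triangle-free, then $\lambda^{3/2}$ can be replaced by $\lambda$.
\end{theoremlet}

For example, the Paley graph on $q$ vertices has a $1$-weighting of norm $\sqrt q$, given by the quadratic character, so it has $\chiqc=O(q^{3/4}\log q)$.

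We do not settle the finite-dimensional conjecture, and for dense graphs we do not determine the exponent between $1/2$ and $3/4$. Theorem \ref{thA} does restrict how the conjecture could be proved. No lower bound valid for $\chiqc$ can establish it, and this rules out every level of the semidefinite hierarchy in \cite{PSSTW}. If the conjecture is true, then the coloring game on almost every graph separates finite-dimensional from commuting-operator strategies.

To prove Theorem \ref{thC} we write down the moments of the desired operators as sums over planar graphs with edge weights $\eps$. The formula is modeled on the pseudo-calibration of Barak, Hopkins, Kelner, Kothari, Moitra and Potechin \cite{BHKKMP}, and the idea of factoring the moment matrix through extremal vertex separators is also theirs. In their commutative setting positivity must break down by degree $O(\log n)$, because the large clique being simulated does not exist. Our point is that a noncommutative version, restricted to planar graphs with an expansion property, is positive in \emph{all} degrees and so defines a von Neumann algebra.

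Several other ideas have precedents. Positive traces given by diagram sums appear in the work of Bo\.zejko and Speicher \cite{BS}, under a Yang--Baxter condition, and of Guionnet, Jones and Shlyakhtenko \cite{GJS}. In one variable, the stability of positivity under small changes of free cumulants goes back to Bercovici and Voiculescu \cite{BV}. Our uses of Euler's formula are those of small cancellation theory, which Slofstra and Zhang \cite{SZ} applied to construct commuting-operator strategies for linear system games.

\section{Preliminaries}

Graphs are finite and simple, logarithms are natural, and $\|\cdot\|$ is the operator norm. The letter $C$ denotes constants that may change from line to line.

\subsection{Random graphs}

We write $G(n,p)$ for the Erd\H{o}s--R\'enyi graph. A random $d$-regular graph is chosen uniformly among those on $n$ labeled vertices. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$. Let $A$ be the adjacency matrix and $J$ the all-ones matrix.

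For $G(n,p)$ with $d=np\ge\log n$, there is an absolute constant $C$ such that a.a.s.
\begin{equation}\label{eq:er}
\|A-p(J-I)\|\le C\sqrt d
\end{equation}
\cite[Theorem 5.2]{LR}. By Chernoff's bound, a.a.s.\ the maximum degree is at most $8d$ and the average degree is at least $d/2$. For a random $d$-regular graph with $d\ge3$ fixed, Friedman's theorem \cite{Fri} gives a.a.s.
\begin{equation}\label{eq:reg}
\|A-\tfrac dnJ\|\le2\sqrt d .
\end{equation}

\subsection{Quantum colorings and the tracial rank}

A \emph{tracial algebra} is a von Neumann algebra with a faithful normal tracial state $\tau$. We use the following descriptions of $\chiqc$ and $\xitr$ from \cite{PSSTW}.

\begin{definition}
A \emph{quantum $N$-coloring} of $G$ is a family of projections $E_{v,a}$, for $v\in V(G)$ and $1\le a\le N$, in a tracial algebra, such that $\sum_aE_{v,a}=1$ for all $v$ and $E_{u,a}E_{v,a}=0$ for all edges $uv$. The least possible $N$ is $\chiqc(G)$.

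A \emph{representation of density $\mu$} is a family of projections $P_v$ in a tracial algebra with $\tau(P_v)=\mu$ and $P_uP_v=0$ for all edges $uv$. The infimum of the possible values of $1/\mu$ is $\xitr(G)$.
\end{definition}

The players of the coloring game use the $E_{v,a}$ by left and right multiplication on $L^2(\tau)$. In a representation it suffices to have $\tau(P_v)\ge\mu$, since tensoring with projections in $L^\infty[0,1]$ lowers traces at will.

\begin{lemma}\label{le:basic}
\begin{enumerate}
\item[(a)] If $G$ has average degree $\bar d>0$, maximum degree $\Delta$ and least eigenvalue $-\lambda$, then $1+\bar d/\lambda\le\xitr(G)\le\chiqc(G)\le\chi(G)\le\Delta+1$.
\item[(b)] If $V(G)=V_1\sqcup\dots\sqcup V_k$, then $\xitr(G)\le\sum_i\xitr(G[V_i])$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a representation of density $\mu$, the Gram matrix of the vectors $P_v-\mu\in L^2(\tau)$ equals $\mu(1-\mu)$ on the diagonal and $-\mu^2$ on edges. Pairing it with $A+\lambda I\ge0$ gives $\lambda(1-\mu)\ge\bar d\mu$, which is the first inequality. A quantum $N$-coloring gives the representation $P_v=\bigoplus_aE_{v,a}$ of density $1/N$. The other inequalities are clear.

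(b) Take the direct sum of representations of densities $\mu_i$, with weights proportional to $1/\mu_i$.
\end{proof}

\section{Traces from planar diagrams}

This section proves the following.

\begin{theorem}\label{th:main}
If $G$ has a $K$-weighting of norm at most $\lambda$, where $\lambda\ge1$, then $\xitr(G)\le C_K\lambda^{3/2}$. If the weighting is triangle-free, then $\xitr(G)\le C_K\lambda$.
\end{theorem}

We call the general statement \emph{case I} and the triangle-free one \emph{case II}, and treat them together.

\begin{convention}\label{cv}
We may take $K$ to be a positive integer. Put $g=5$ in case I and $g=3$ in case II. Let $\sigma_0=1$ and $\sigma_1=\dots=\sigma_{K^g}=-1/K$, so that $\sum_i\sigma_i^g=0$. Extend the weighting to the set of \emph{labels} $\Omega=V(G)\times\{0,\dots,K^g\}$ by
\[
\eps_{(u,i),(v,j)}=\sigma_i\sigma_j\eps_{uv},
\]
and identify $v$ with $(v,0)$. The extended matrix is symmetric, has zero diagonal and entries in $[-1,K]$, and is triangle-free in case II. Its norm is at most $\Lambda:=(1+K^3)\lambda\ge2$. Moreover,
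\begin{equation}\label{eq:odd}
\sum_{v\in\Omega}\eps_{vu_1}\cdots\eps_{vu_g}=0\qquad(u_1,\dots,u_g\in\Omega).
\end{equation}

Let $0<c<1/2$ be a small constant, depending only on $K$, to be fixed in \eqref{eq:small}. Set
\[
(\alpha,\mu)=(2,\ c\Lambda^{-3/2})\ \text{ in case I},\qquad
(\alpha,\mu)=(1/\log\Lambda,\ c\Lambda^{-1})\ \text{ in case II}.
\]
Put $\rho=\mu\Lambda$ and $\kappa=\max(1,\mu\Lambda^2)$. In both cases
\begin{equation}\label{eq:theta}
0<\alpha\le2\qquad\text{and}\qquad\theta:=\rho\,\kappa^{\alpha/2}\le2c<1 .
\end{equation}
\end{convention}

We will construct a representation of density $\mu/2$.

\subsection{Admissible diagrams}

A \emph{diagram} is a simple graph, possibly empty, drawn in the interior of a rectangle, together with \emph{legs}: arcs joining vertices to distinct points of the top and bottom sides. There are no crossings, and a vertex may carry any number of legs. Diagrams are considered up to homeomorphisms of the rectangle that preserve each side.

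Write $V$ for the vertex set, $T$ for the set of \emph{top} vertices (those with a top leg), and $B$ for the set of \emph{bottom} vertices. Vertices in $T\cap B$ are \emph{through} vertices, and vertices without legs are \emph{inner}. For $X\subseteq V$, let $\Nb[X]$ consist of $X$ and its neighbors, and put $\partial X=\Nb[X]\setminus X$. Legs do not count as edges.

\begin{definition}
A diagram is \emph{admissible} if
\begin{equation}\label{eq:adm}
|\partial X|>\alpha|X|+2\quad\text{for every nonempty set $X$ of inner vertices.}
\end{equation}
\end{definition}

An admissible diagram $D$ with $m$ legs has at most $m/\alpha$ inner vertices, and each of its components carries a leg. Collapse the top side to a vertex $\mathsf t$ and the bottom side to a vertex $\mathsf b$, and glue the two vertical sides into one edge $\mathsf{tb}$. The legs become edges, and we obtain a connected map $\widehat D$ on the sphere, rooted at $\mathsf{tb}$, which determines $D$. There are at most $12^e$ rooted planar maps with $e$ edges \cite{Tut}. Hence
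\begin{equation}\label{eq:count}
\#\{\text{admissible diagrams with $k$ vertices and $m$ legs}\}\le12^{3k+m+2}.
\end{equation}

\begin{lemma}\label{le:gap}
Suppose that two legs of an admissible diagram are consecutive along the boundary and end at distinct vertices $y,z$. If the edge $yz$ is present, it runs parallel to the boundary arc between these legs. Deleting this edge, or inserting it if it is absent, preserves admissibility.
\end{lemma}

\begin{proof}
The edge, the two legs and the arc bound a disc. The vertices inside it form a set $X$ of inner vertices with $\partial X\subseteq\{y,z\}$, so there are none. Edges between vertices that carry legs play no role in \eqref{eq:adm}.
\end{proof}

A labeling $\ell:V\to\Omega$ gives two words over $\Omega$, by reading the top legs and the bottom legs from left to right. Define
\[
[D](w,w')=\sum_\ell\ \prod_{\text{edges }yz}\eps_{\ell(y)\ell(z)},
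\qquad
\Gamma(w,w')=\sum_{D\text{ admissible}}\mu^{|V(D)|}\,[D](w,w'),
\]
where $\ell$ ranges over all labelings with top word $w$ and bottom word $w'$. Both sums are finite. Put $\tau(w)=\Gamma(w,\varnothing)$, and let $w^*$ denote the reversed word.

Admissibility does not distinguish top legs from bottom legs. Sliding legs around the boundary and reflecting diagrams therefore gives
\begin{equation}\label{eq:tracial}
\Gamma(w,w')=\tau(ww'^*),\qquad\tau(ww')=\tau(w'w),\qquad\tau(w^*)=\tau(w).
\end{equation}

\begin{lemma}\label{le:moments}
For $u,v\in\Omega$ we have $\tau(\varnothing)=1$, $\tau(u)=\mu$ and $\tau(uu)=\mu+\mu^2$, and $\tau(uvvu)=0$ if $\eps_{uv}=-1$. There is a finite $r$ with $|\tau(w)|\le r^{|w|}$ for all words $w$.
\end{lemma}

\begin{proof}
An admissible diagram with at most two legs has no inner vertices, which gives the first three values. If $\eps_{uv}=-1$, then $u\ne v$, so the first two legs of a diagram contributing to $\tau(uvvu)$ end at distinct vertices. Lemma \ref{le:gap} pairs off these diagrams so that their contributions cancel. Finally, a diagram with $m$ legs has $k\le(1+1/\alpha)m$ vertices and contributes at most $(|\Omega|K^3)^k$ in absolute value. Now apply \eqref{eq:count}.
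\end{proof}

It remains to show that $\Gamma$ is positive semidefinite.

\subsection{Canonical cuts}

For a diagram $D$ and $U\subseteq V\setminus B$, put
\[
h_D(U)=|U|-(1+\alpha)\,|\Nb[U]\setminus T| .
\]
Since $U\mapsto|\Nb[U]\setminus T|$ is submodular,
\begin{equation}\label{eq:super}
h_D(U\cup U')+h_D(U\cap U')\ge h_D(U)+h_D(U').
\end{equation}
The maximizers of $h_D$ are thus closed under intersection. Let $U_*(D)$ be the least one. We write $D^\dagger$ for $D$ reflected in a horizontal line.

\begin{definition}
Let $D$ be admissible.
\begin{itemize}
\item It is \emph{top-reduced} if $h_D\le0$ and no vertex has two top legs. It is \emph{reduced} if both $D$ and $D^\dagger$ are top-reduced.
\item It is a \emph{contraction} if no vertex has two bottom legs, no edge joins two bottom vertices, $U_*(D)=V\setminus B$, and $V=T\cup\Nb[V\setminus B]$.
\end{itemize}
\end{definition}

If the numbers of legs match, $L\circ D'$ denotes the diagram obtained by placing $L$ above $D'$, joining the bottom legs of $L$ to the top legs of $D'$, and contracting the joined legs.

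\begin{proposition}\label{pr:cut}
The map $(L,D')\mapsto L\circ D'$ is a bijection from matching pairs, with $L$ a contraction and $D'$ top-reduced, onto the admissible diagrams. The vertices of $L\circ D'$ outside $D'$ form the set $U_*(L\circ D')$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the cutting curve.} Let $D$ be admissible, and put
\[
U=U_*(D),\qquad S=(T\cup\Nb[U])\setminus U.
\]
Every component $Y$ of the graph induced on $U$ meets $T$, because otherwise removing $Y$ from $U$ would increase $h_D$ by at least $\alpha|Y|$. So $U\cup\{\mathsf t\}$ is connected in $\widehat D$, and it is adjacent to every vertex of $S$.

Delete $U\cup S\cup\{\mathsf t\}$ from $\widehat D$. Let $W$ be the component of $\mathsf b$ in what remains. Let $X_1,\dots,X_k$ be the other components and $X$ their union, which consists of inner vertices. Let $S_0$ be the set of vertices of $S$ with no neighbor in $W$. We claim that $X=S_0=\varnothing$.

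If $k\ge1$, contract each of $U\cup\{\mathsf t\},W,X_1,\dots,X_k$ to a point, and consider the simple bipartite planar graph between these $k+2$ points and $S$. Euler's bound gives
\[
|S|+|S\setminus S_0|+\sum_i|\partial X_i|\le2(|S|+k+2)-4 .
\]
Thus $|S_0|\ge\sum_i(|\partial X_i|-2)>\alpha|X|$. Whether or not $k\ge1$, the set $X\cup S_0$ misses $B$ and has all its neighbors in $U\cup S\cup X$, so
\[
h_D(U\cup X\cup S_0)=h_D(U)+|S_0|-\alpha|X| .
\]
The claim follows because $U$ maximizes $h_D$.

The vertices of $\widehat D$ are now split into the two connected sets $U\cup\{\mathsf t\}$ and $S\cup W$. By planar duality, a simple closed curve crosses each edge between them once and meets nothing else. These edges are $\mathsf{tb}$ and edges ending in $S$. For $s\in S$ the set $(S\cup W)\setminus\{s\}$ is still connected, so the crossed edges ending at $s$ are consecutive along the curve. We can therefore push the curve so that it passes once through each $s\in S$ and crosses only $\mathsf{tb}$.

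Cutting along it gives $D=L\circ D'$. Here $L$ has vertex set $U\cup S$ and the edges incident to $U$, the graph of $D'$ is $D-U$, and each vertex of $S$ receives one bottom leg in $L$ and one top leg in $D'$.

\textbf{Step 2: the two pieces.} An inner vertex of $L$ or $D'$ is inner in $D$ and has the same neighbors there, so both pieces are admissible. Also
\begin{equation}\label{eq:hsplit}
h_L(U')=h_D(U')\quad(U'\subseteq U),\qquad
h_{D'}(U')=h_D(U\cup U')-h_D(U)\quad(U'\subseteq V\setminus(U\cup B)).
\end{equation}
Hence $L$ is a contraction and $D'$ is top-reduced.

\textbf{Step 3: gluing.} Conversely, let $D=L\circ D'$ with $L$ a contraction and $D'$ top-reduced. Put $S=B(L)$ and $U=V(L)\setminus S$. The graph of $D$ is simple, and \eqref{eq:hsplit} still holds. For every $U'\subseteq V\setminus B$, \eqref{eq:super} gives
\[
h_D(U')\le h_D(U'\cap U)+h_D(U'\cup U)-h_D(U)\le h_D(U'\cap U)\le h_D(U),
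\]
and the last inequality is strict unless $U\subseteq U'$. So $U_*(D)=U$. Once $D$ is known to be admissible, Step 1 therefore recovers $L$ and $D'$.

Let $X$ be a nonempty set of inner vertices of $D$. If $X\subseteq U$ or $X\cap V(L)=\varnothing$, then \eqref{eq:adm} is inherited from $L$ or $D'$. Otherwise put $X_0=X\cap V(L)$ and $X_1=X\setminus X_0$. Then $\varnothing\ne X_0\subseteq\Nb[U]\setminus T$. The set $U\setminus\Nb[X_0]$ is a proper subset of $U$, so it has a smaller value of $h_D$, and its closed neighborhood misses $X_0$. It follows that $|U\cap\Nb[X_0]|>(1+\alpha)|X_0|$, and hence
\[
|\partial X\cap U|>\alpha|X_0|+|X\cap S| .
\]
It now suffices to check that
\[
|X\cap S|+|\partial X\setminus U|\ge\alpha|X_1|+2 .
\]
If $X_1\ne\varnothing$, this follows from the admissibility of $D'$, since $\partial X_1\subseteq(X\cap S)\cup(\partial X\setminus U)$. If $X_1=\varnothing$, then $X$ contains a vertex $z\in S$. As $h_{D'}(\{z\})\le0$, this vertex has a neighbor outside $V(L)$. Both terms on the left are then at least $1$.
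\end{proof}

The cuts made from the top and from the bottom do not interfere with each other.

\begin{proposition}\label{pr:lqr}
The map $(L,Q,R)\mapsto L\circ Q\circ R^\dagger$ is a bijection from matching triples, with $L,R$ contractions and $Q$ reduced, onto the admissible diagrams.
\end{proposition}

\begin{proof}
By the mirror image of Proposition \ref{pr:cut}, each admissible $D$ is uniquely of the form $Q\circ R^\dagger$ with $Q^\dagger$ top-reduced and $R$ a contraction. It suffices to show that $D$ is top-reduced if and only if $Q$ is.

Work in $D$, and let $Y=U_*(D^\dagger)\subseteq V\setminus T$. The diagrams $D$ and $Q$ have the same top legs, and $h_Q$ is the restriction of $h_D$ to subsets of $V\setminus(B\cup\Nb[Y])$. This gives one implication.

For the other, assume $h_Q\le0$ and let $U\subseteq V\setminus B$. Put $X=U\cap\Nb[Y]$ and $X'=Y\cap\Nb[U]$. The set $\Nb[Y\setminus X']$ misses $X$, and $Y$ maximizes $h_{D^\dagger}$, so $|X'|\ge(1+\alpha)|X|$. Likewise $\Nb[U\setminus X]$ misses $X'$, so
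\[
h_D(U)\le h_Q(U\setminus X)+|X|-(1+\alpha)|X'|\le0 .\qedhere
\]
\end{proof}

Summing over the labels on the two cuts, we obtain
\begin{equation}\label{eq:LQL}
\Gamma(w,w')=\sum_{s,s'}\mathbf L(w,s)\,\mathbf Q(s,s')\,\mathbf L(w',s'),
\end{equation}
where
\[
\mathbf L=\sum_{L\text{ contraction}}\mu^{|V(L)\setminus B(L)|}[L],
\qquad
\mathbf Q=\sum_{Q\text{ reduced}}\mu^{|V(Q)|}[Q].
\]
In a contraction, $h_L(V\setminus B)\ge0$ forces $|B|\le|T|$. So $\mathbf L(w,s)=0$ for $|s|>|w|$, and the sum in \eqref{eq:LQL} is finite.

\subsection{Norms of reduced diagrams}

A \emph{strip} is an admissible diagram in which no vertex has two top legs or two bottom legs, and such that
\begin{itemize}
\item in case I, all inner vertices have degree at least $6$;
\item in case II, all inner vertices have degree at least $4$ and there are no triangles.
\end{itemize}
Every reduced diagram with $[D]\ne0$ is a strip. Indeed, \eqref{eq:adm} gives inner degrees at least $g$, and degree $g$ is excluded by \eqref{eq:odd}. In case II a triangle also makes $[D]$ vanish.

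A vertex is \emph{loose} if it lies in $T\setminus B$ and has at most one neighbor outside $T$, or if it lies in $B\setminus T$ and has at most one neighbor outside $B$.

\begin{lemma}\label{le:euler}
A strip with a non-through vertex has a loose vertex.
\end{lemma}

\begin{proof}
The legs of the through vertices cut the rectangle into bands. Pass to a band containing a non-through vertex, adding isolated through vertices at its sides if necessary. We may thus assume that there are exactly two through vertices $y,z$, with everything else between them. Let there be $p$ other top vertices, $q$ other bottom vertices and $i$ inner vertices. By \eqref{eq:adm}, $p+q\ge1$.

Suppose that no vertex is loose. Delete all edges within $T$ and all edges within $B$, and let $e$ edges remain. Each of the $p+q$ vertices still has degree at least $2$.

In case I this gives $e\ge3i+p+q$. On the other hand, we can add a cycle through the $p+q+2$ vertices of $T\cup B$ that bounds the outer face. The graph stays simple, and Euler's formula gives $e\le3i+p+q-1$, a contradiction.

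In case II we have $2e\ge4i+2(p+q)+\deg y+\deg z$. The graph $\widehat D$ without the edge $\mathsf{tb}$ is simple and triangle-free, with $i+p+q+4$ vertices and $e+p+q+4$ edges. Euler's bound gives $e\le2i+p+q$, so $\deg y=\deg z=0$ in $D$. Delete $y$ and $z$ and restore $\mathsf{tb}$. The graph is again triangle-free, with $i+p+q+2$ vertices and $e+p+q+1$ edges. Thus $e\le2i+p+q-1$, a contradiction.
\end{proof}

Call a strip \emph{anchored} if each of its components meets both $T$ and $B$.

\begin{lemma}\label{le:anchor}
An anchored strip $D$ with a non-through vertex has a loose vertex $y$ such that either $y\in T$ and each component of $D-y$ meets $B$, or $y\in B$ and each component of $D-y$ meets $T$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:euler} and symmetry, we may assume that there is a loose top vertex. If it does not have the required property, choose $z\in T$ and a component $X$ of $D-z$ missing $B$, with $|X|$ as small as possible.

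Since $D$ is anchored, $z$ is joined to the bottom side by a path avoiding $X$. Keep only the vertices in $X\cup\{z\}$, and draw a bottom leg at $z$ along this path. The result is a strip. By Lemma \ref{le:euler} it has a loose vertex $y$, which lies in $X\cap T$ and is also loose in $D$. Every component of $D-X$ meets $B$. So a component of $D-y$ missing $B$ would be a proper subset of $X$, contrary to minimality.
\end{proof}

For a strip $D$ define the operator
\[
M_D=\mu^{|V|-(|T|+|B|)/2}\,[D]:\ \ell^2(\Omega^{B})\longrightarrow\ell^2(\Omega^{T}).
\]

\begin{proposition}\label{pr:norm}
If $D$ is a reduced strip with $e$ edges and $j$ non-through vertices, then $\|M_D\|\le K^e\theta^{j/4}$.
\end{proposition}

\begin{proof}
First, $D$ is anchored. A component $X$ missing $B$ would have $h_D(X)=|X\cap T|-\alpha|X\setminus T|>0$ by \eqref{eq:adm}, and the same argument applies to $D^\dagger$.

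We dismantle $D$ through a sequence of anchored strips, which need not be reduced. At each step take $y$ as in Lemma \ref{le:anchor}. We describe the moves for $y\in T$; those for $y\in B$ are their mirror images.
\begin{itemize}
\item \emph{Shift.} If $y$ has a neighbor $z\notin T$, delete $y$ and extend its leg along $yz$ to $z$. The old operator is obtained from the new one by applying $\mu\eps$ in the coordinate of this leg, followed by the diagonal matrix that records the other edges at $y$. This changes the norm by a factor of at most $K^{\deg y}\rho$.
\item \emph{Drop.} If all neighbors of $y$ lie in $T$, delete $y$ and its leg. The old operator is the new one followed by the map that adjoins a coordinate $\ell(y)$ and multiplies by $\mu^{1/2}\prod_{z\sim y}\eps_{\ell(y)\ell(z)}$. Since the strip is anchored, $y$ has at least one neighbor. The columns of $\eps$ have $\ell^2$-norm at most $\Lambda$, so this map has norm at most $K^{\deg y}\kappa^{1/2}$.
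\end{itemize}
After either move, all former neighbors of $y$ are top vertices. The remaining inner vertices thus keep their neighborhoods, and by the choice of $y$ we again have an anchored strip.

The process stops when all vertices are through vertices. The operator is then diagonal, and its entries are products of the remaining edge weights. If there were $a$ shifts and $b$ drops in total, we get
\[
\|M_D\|\le K^e\rho^a\kappa^{b/2}.
\]

Let $U\subseteq V\setminus B$ be the set of vertices deleted from the top, by $a_1$ shifts and $b_1$ drops. No neighbor of a vertex $y\in U$ was deleted from the bottom before $y$, since $y$ would then have had a bottom leg. So every vertex of $\Nb[U]$, computed in $D$, is a top vertex at some stage. Only a shift from the top creates a top vertex, and hence $|\Nb[U]\setminus T|\le a_1$. Now $h_D(U)\le0$ gives $a_1+b_1\le(1+\alpha)a_1$. Adding the same inequality for the bottom, we find $b\le\alpha a$. Therefore $\|M_D\|\le K^e\theta^a$.

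Finally, each non-through vertex of $D$ is deleted or receives a leg in a shift. Thus $j\le2a+b\le4a$.
\end{proof}

\subsection{Positivity}

\begin{proposition}\label{pr:pos}
If $c$ is small enough in terms of $K$, then $\mathbf Q$ is positive semidefinite on finitely supported functions.
\end{proposition}

\begin{proof}
\textbf{Step 1: segments.} A \emph{segment} is a reduced diagram with exactly two through vertices, its \emph{ends}, and with everything else between them. Introduce an extra label $*$ with $\eps_{*u}=\eps_{u*}=\eps_{**}=0$, to be used only for ends.

Given a reduced diagram, add an isolated through vertex labeled $*$ on each side, and cut along the legs of all through vertices. This produces a chain of segments. Conversely, every chain of segments gives a reduced diagram. Indeed, $h_D$ and $h_{D^\dagger}$ are additive over the chain. Also, if a set $X$ of inner vertices meets $k$ segments, in sets $X_1,\dots,X_k$, then
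\[
|\partial X|\ge\sum_i|\partial X_i|-(k-1)>\alpha|X|+2 .
\]

Consider a segment with $p$ top vertices and $q$ bottom vertices besides its ends, and with $i$ inner vertices. If $q=0$, the set $U$ of non-through vertices has $h_D(U)=p-\alpha i$, which by \eqref{eq:adm} is positive unless $p=i=0$. The same holds with $p$ and $q$ exchanged. So either $p,q\ge1$, or the segment consists of its two ends and possibly an edge between them.

Suppose $p,q\ge1$. The $p+1$ pairs of consecutive top vertices and the $q+1$ pairs of consecutive bottom vertices are all distinct. By Lemma \ref{le:gap}, the edges joining these pairs can be inserted or deleted independently, and this does not affect $h_D$ or $h_{D^\dagger}$. Call the segment \emph{lean} if none of these edges is present.

For a word $s=s_1\cdots s_m$ put
\[
\pi(s)=\prod_{i<m}(1+\eps_{s_is_{i+1}})\ge0 .
\]
For $u,v\in\Omega\cup\{*\}$ and nonempty words $x,x'$ over $\Omega$, define
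\[
k_{uv}(x,x')=\sqrt{\pi(uxv)\,\pi(ux'v)}\sum_{D\text{ lean}}M_D(uxv,ux'v),
\]
omitting the segments with $[D]=0$. Set $k_{uv}(\varnothing,\varnothing)=1$, and $k_{uv}(x,x')=0$ if exactly one word is empty. In all cases, the sum of $M_D(uxv,ux'v)$ over \emph{all} segments equals $\sqrt{\pi(uxv)\pi(ux'v)}\,k_{uv}(x,x')$. Multiplying along chains gives
\begin{equation}\label{eq:QF}
\mathbf Q(s,s')=\sqrt{\mu^{|s|}\pi(s)}\;F_*(s,s')\,\sqrt{\mu^{|s'|}\pi(s')},
\qquad
F_u(s,s')=\sum\ \prod_{i=0}^{m}k_{u_iu_{i+1}}(x_i,x_i').
\end{equation}
The last sum is over all $m\ge0$ and all pairs of factorizations
\[
s=x_0u_1x_1\cdots u_mx_m,\qquad s'=x_0'u_1x_1'\cdots u_mx_m'
\]
with letters $u_1,\dots,u_m\in\Omega$, and we put $u_0=u$ and $u_{m+1}=*$. The kernels $F_u$ are real and symmetric.

Let $\beta_{pq}$ be the maximum over $u,v$ of the norm of the block of $k_{uv}$ with $|x|=p$ and $|x'|=q$. Proposition \ref{pr:norm} also bounds the blocks with an end labeled $*$: they vanish unless that end is isolated, in which case its label is irrelevant. A segment with $j\ge2$ non-through vertices has $p+q\le j$ and at most $3(j+2)$ edges, and by \eqref{eq:count} there are at most $C^j$ such segments. Hence, by \eqref{eq:theta}, we can fix $c$ so that
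\begin{equation}\label{eq:small}
\sum_{p,q\ge1}2^{(p+q)/2}\beta_{pq}\le\sum_{j\ge2}\bigl(C_K\theta^{1/4}\bigr)^j\le\frac12 .
\end{equation}

\textbf{Step 2: induction on the length of words.} Let $H$ be the part of the sum defining $F_u$ in which $x_0=x_0'=\varnothing$. It does not depend on $u$. We have $H=H_*+\sum_{v\in\Omega}H_v$, where
\[
H_*(\varnothing,\varnothing)=1,\qquad H_v(vs,vs')=F_v(s,s'),
\]
and all other entries vanish. For a finitely supported real function $f$ on words, put $f_x(s)=f(xs)$. Write $H[f,f']$ for the bilinear form of $H$ and $H[f]=H[f,f]$, and similarly for the other kernels. Splitting off the first factor in \eqref{eq:QF} gives
\begin{equation}\label{eq:rec}
F_u[f]=H[f]+\sum_{p,q\ge1}\ \sum_{v\in\Omega\cup\{*\}}\ \sum_{|x|=p,\ |x'|=q}k_{uv}(x,x')\,H_v[f_x,f_{x'}].
\end{equation}

We claim that
\[
H_v[f]\ge0\quad\text{and}\quad F_u[f]\ge\tfrac12H[f]\qquad(u,v\in\Omega\cup\{*\})
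\]
whenever $f$ is supported on words of length at most $m$. This is clear for $m=0$. Assume it for $m-1$. Then $H_*[f]=f(\varnothing)^2\ge0$, and $H_v[f]=F_v[f_v]\ge\frac12H[f_v]\ge0$ for $v\in\Omega$. Summing over $v$ and iterating, we get
\[
\sum_{|x|=p}H[f_x]\le2^pH[f].
\]
By induction each $H_v$ is positive semidefinite on the span of the $f_x$ with $x\ne\varnothing$. By the Cauchy--Schwarz inequality, the $(p,q)$ term of \eqref{eq:rec} is therefore at most
\[
\beta_{pq}\Bigl(\sum_{|x|=p}H[f_x]\Bigr)^{1/2}\Bigl(\sum_{|x'|=q}H[f_{x'}]\Bigr)^{1/2}\le2^{(p+q)/2}\beta_{pq}\,H[f]
\]
in absolute value. Now \eqref{eq:small} completes the induction. In particular $F_*\ge0$, and so $\mathbf Q\ge0$ by \eqref{eq:QF}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Regard words as monomials in self-adjoint noncommuting variables $X_u$, $u\in\Omega$, and extend $\tau$ linearly. By \eqref{eq:tracial}, \eqref{eq:LQL} and Proposition \ref{pr:pos}, $\tau$ is a positive unital trace.

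The variables act boundedly in its GNS representation. Indeed, if $\tau(f^*f)=1$, repeated use of the Cauchy--Schwarz inequality and Lemma \ref{le:moments} give
\[
\tau(f^*X_u^2f)\le\limsup_{k\to\infty}\ \tau\bigl(f^*X_u^{2^{k+1}}f\bigr)^{2^{-k}}\le r^2 .
\]
So they generate a tracial algebra. For $v\in V(G)$ let $P_v$ be the support projection of $X_v$. If $uv$ is an edge, then $\tau(X_uX_v^2X_u)=0$. Hence $X_vX_u=0$ and $P_uP_v=0$. Finally,
\[
\mu^2=\tau(P_vX_v)^2\le\tau(P_v)\,\tau(X_v^2)=\tau(P_v)(\mu+\mu^2),
\]
so $\tau(P_v)\ge\mu/2$. Thus $\xitr(G)\le2/\mu$, and Convention \ref{cv} gives both bounds.
\end{proof}

\section{Small quantum chromatic numbers}

\subsection{From representations to colorings}

\begin{proposition}\label{pr:color}
There is an absolute constant $C$ such that $\chiqc(G)\le C\,\xitr(G)\log\Delta$ for every graph $G$ of maximum degree $\Delta\ge2$.
\end{proposition}

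Tensor powers of a representation color all but a small projection at each vertex. We will color this remainder exactly, at the price of adding a new summand with a smaller remainder, and then iterate.

In this subsection algebras carry a faithful normal finite trace $\Tr$ that need not be normalized. We enlarge them as needed, by embedding in a $\mathrm{II}_1$ factor and passing to matrices over it. This supplies new projections of any trace, orthogonal to the old unit, and partial isometries between projections of equal trace. In particular, a column of operators can be viewed as one operator whose components have orthogonal ranges.

We first need a dimension reduction of Johnson--Lindenstrauss type that is exact on edges.

\begin{lemma}\label{le:jl}
Let $y_v$, $v\in V(G)$, be partial isometries such that $\Phi_v=y_v^*y_v$ has trace at most $\delta$. After enlarging the algebra, there are partial isometries $y_v'$, with ranges under a single projection of trace $22\Delta^2\delta$, such that $y_v'^*y_v'=\Phi_v$ and $y_u'^*y_v'=\frac14y_u^*y_v$ for all edges $uv$.
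\end{lemma}

\begin{proof}
Arrange that $\Tr1\ge36\Delta^2\delta$, and freely adjoin a projection $R$ of trace $18\Delta^2\delta$. Let $r\le1/2$ be its normalized trace. If $P$ is a projection free from $R$ with normalized trace $s\le r$, then the spectrum of $PRP$ on the range of $P$ lies between
\[
r+s-2rs\pm2\sqrt{rs(1-r)(1-s)}
\]
\cite[Example 3.6.7]{VDN}. Hence $\|PRP-rP\|\le3\sqrt{rs}$. Apply this to the join of the ranges of $y_u$ and $y_v$, for which $s\le r/(9\Delta^2)$. With $z_v=r^{-1/2}Ry_v$, the errors $e_{uv}=y_u^*y_v-z_u^*z_v$ then satisfy $\|e_{uv}\|\le1/\Delta$ for all $u,v$.

Choose partial isometries $\iota_v$ with $\iota_v^*\iota_v=\Phi_v$ and with ranges under one projection of trace $\delta$. Orient the edges of $G$, and partition them greedily into at most $2\Delta^2$ induced matchings. Extend each $z_v$ to a column $\tilde z_v$ with one new component for each matching. For an edge $(u,v)$ of the matching, this component is $\Delta^{1/2}\iota_ve_{uv}^*$ at $u$ and $\Delta^{-1/2}\iota_v$ at $v$. It is zero at uncovered vertices. Since the matchings are induced, $\tilde z_u^*\tilde z_v=y_u^*y_v$ on every edge. Each $\tilde z_v$ has at most $\Delta$ nonzero new components, of norm at most $\Delta^{-1/2}$, so $\tilde z_v^*\tilde z_v\le3\Phi_v$.

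Finally, fix a proper $(\Delta+1)$-coloring of $G$ and add one component for each color. Let $y_v'$ consist of $\tilde z_v/2$ together with $\iota_v(\Phi_v-\tilde z_v^*\tilde z_v/4)^{1/2}$ in the component of the color of $v$. The total trace used is at most $(18\Delta^2+2\Delta^2+\Delta+1)\delta\le22\Delta^2\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:color}]
Take a representation $(P_v)$ of density $\mu=1/(2\xitr(G))$ in a tracial algebra $\mathcal N$. By Lemma \ref{le:basic}, $1/\mu\le2\Delta+2$. Put $m=\lceil4/\mu\rceil$, and choose an integer $t\le C\mu^{-1}\log\Delta$ with
\begin{equation}\label{eq:t}
22\Delta^2m(1-\mu)^t\le\tfrac12 .
\end{equation}
In $\mathcal N^{\otimes t}$ consider the projections
\[
Q_{v,i}=(1-P_v)^{\otimes(i-1)}\otimes P_v\otimes1^{\otimes(t-i)}\qquad(1\le i\le t).
\]
They sum to $1-(1-P_v)^{\otimes t}$, and $Q_{u,i}Q_{v,i}=0$ on edges.

The Gram matrix of the normalized vectors $P_v-\mu$ equals $-\mu/(1-\mu)$ on edges. Taking a convex combination with the identity matrix, we get unit vectors $b_v\in\mathbb R^{V(G)}$ with $\langle b_u,b_v\rangle=-4/m$ on edges.

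We use three disjoint palettes: a main one with $t$ colors, and two others, $\mathcal C_0$ and $\mathcal C_1$, with $m+1$ colors each. A \emph{partial coloring} is defined like a quantum coloring, except that $\Phi_v=1-\sum_aE_{v,a}$ is only required to be a projection. For each $j\ge0$ we construct a partial coloring in an algebra whose unit is a sum of projections $Z_0+\dots+Z_j$, such that
\begin{itemize}
\item $\Tr Z_0=1$;
\item $\Phi_v\le Z_j$ and $\Tr\Phi_v\le2^{-j}$ for all $v$;
\item $E_{v,a}Z_j=0$ for all $v$ and all $a\in\mathcal C_{j\bmod2}$.
\end{itemize}
For $j=0$ take the algebra $\mathbb C$ with all $E_{v,a}=0$.

Given stage $j$, apply Lemma \ref{le:jl} to the columns $y_v=b_v\otimes\Phi_v$. On edges we get $y_u'^*y_v'=-\Phi_u\Phi_v/m$. Place $m$ copies $y_{v,1},\dots,y_{v,m}$ of the family $(y_v')$ in mutually orthogonal new projections. Their sum $Z_{j+1}$ has trace $22\Delta^2m2^{-j}$, and we take $Z_0+\dots+Z_{j+1}$ as the new unit. Put $y_{v,0}=\Phi_v$ and $Y_v=\sum_{k\ge1}y_{v,k}y_{v,k}^*\le Z_{j+1}$.

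As in the usual coloring of Hadamard graphs \cite{BCT,CMNSW}, we now take a Fourier transform. With $\zeta$ a primitive $(m+1)$-st root of unity, let
\[
w_{v,a}=(m+1)^{-1/2}\sum_{k=0}^m\zeta^{ak}y_{v,k}\qquad(0\le a\le m).
\]
Then $w_{v,a}^*w_{v,a'}=\delta_{aa'}\Phi_v$ and $\sum_aw_{v,a}w_{v,a}^*=\Phi_v+Y_v$. On an edge $uv$,
\[
w_{u,a}^*w_{v,a}=\frac1{m+1}\Bigl(\Phi_u\Phi_v-m\cdot\frac{\Phi_u\Phi_v}m\Bigr)=0 .
\]
Add $w_{v,a}w_{v,a}^*$ to the projection of $v$ for the $a$-th color of $\mathcal C_{j\bmod2}$. It lies under $Z_j+Z_{j+1}$, so it is orthogonal to all earlier projections of that color.

Next tensor the whole algebra with $\mathcal N^{\otimes t}$, and add $(Z_{j+1}-Y_v)\otimes Q_{v,i}$ to the $i$-th main color. The earlier projections of main colors are orthogonal to $Z_{j+1}$, so we again have a partial coloring. Its remainder at $v$ is $(Z_{j+1}-Y_v)\otimes(1-P_v)^{\otimes t}$, of trace at most $2^{-j-1}$ by \eqref{eq:t}. The palette $\mathcal C_{(j+1)\bmod2}$ has not been used in $Z_{j+1}$. This completes stage $j+1$.

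The normalized traces of the remainders tend to zero. In a tracial ultraproduct of the stages we therefore obtain a quantum coloring with $t+2(m+1)\le C\xitr(G)\log\Delta$ colors.
\end{proof}

\subsection{Erd\H{o}s--R\'enyi graphs}

\begin{theorem}\label{th:dense}
For each $p_0<1$ there are $c,C>0$ such that, if $p\le p_0$ and $d=np\ge\log n$, then $G=G(n,p)$ a.a.s.\ satisfies
\[
c\sqrt d\le\xitr(G)\le Cd^{3/4}\qquad\text{and}\qquad\chiqc(G)\le Cd^{3/4}\log d .
\]
\end{theorem}

\begin{proof}
The matrix
\[
\eps=\frac{p(J-I)-A}{1-p}
\]
is a $K$-weighting with $K=1/(1-p_0)$, and by \eqref{eq:er} its norm is $O(\sqrt d)$. Since $\Delta\le8d$, the upper bounds follow from Theorem \ref{th:main} and Proposition \ref{pr:color}. By \eqref{eq:er} the least eigenvalue of $A$ is at least $-C\sqrt d-1$, so Lemma \ref{le:basic}(a) gives the lower bound.
\end{proof}

\subsection{Sparse and regular graphs}

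The weighting above has full support off the diagonal. To obtain a triangle-free one, we cancel the large eigenvalue of $A$ with a second random graph instead of $J$.

\begin{theorem}\label{th:sparse}
Let $G$ be a random $d$-regular graph with $d\ge3$ fixed, or let $G=G(n,d/n)$ with $\log n\le d\le n^{1/3-\eta}$ for a fixed $\eta>0$. Then a.a.s.
\[
c\sqrt d\le\xitr(G)\le C\sqrt d\qquad\text{and}\qquad c\sqrt d\le\chiqc(G)\le C\sqrt d\,\log d .
\]
The constants are absolute in the first case and depend only on $\eta$ in the second.
\end{theorem}

\begin{proof}
The lower bounds follow from Lemma \ref{le:basic}(a) with \eqref{eq:er} or \eqref{eq:reg}. By Proposition \ref{pr:color}, it remains to show that $\xitr(G)\le C\sqrt d$.

Let $G'$ be an independent copy of $G$ on the same vertex set, with adjacency matrix $A'$. By \eqref{eq:er} or \eqref{eq:reg}, a.a.s.\ $\|A'-A\|\le C\sqrt d$. Call an edge of $G\cup G'$ \emph{bad} if it belongs to both graphs or lies in a triangle of $G\cup G'$. If a vertex set $W$ spans no bad edge, then the restriction of $A'-A$ to $W$ is a triangle-free $1$-weighting of $G[W]$. Theorem \ref{th:main} then gives
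\begin{equation}\label{eq:W}
\xitr(G[W])\le C\sqrt d .
\end{equation}

Suppose first that $G=G(n,d/n)$. Fix a vertex $v$ and condition on its neighborhood in $G\cup G'$, which we may assume has at most $16d$ elements. The number of triangles at $v$ is then binomial with mean at most $256d^3/n\le256n^{-3\eta}$. It reaches $k=\lceil1/\eta\rceil$ with probability $O(n^{-3})$. The number of common edges of $G$ and $G'$ at $v$ is binomial with mean at most $d^2/n\le n^{-1/3}$, so it reaches $4$ with probability at most $n^{-4/3}$. A.a.s., therefore, every vertex lies on at most $2k+3$ bad edges. The vertices can then be split into $2k+4$ sets spanning no bad edge, and we conclude by \eqref{eq:W} and Lemma \ref{le:basic}(b).

Now let $G$ be a random regular graph. By the configuration model, any given $i\le3$ edges are all present with probability $O_d(n^{-i})$. So the expected number of bad edges is $O_d(1)$, and a.a.s.\ their endpoints form a set $X$ with $|X|\le n/d$. By \eqref{eq:reg}, every subgraph of $G[X]$ has average degree at most $2\sqrt d+1$. Thus $\chi(G[X])\le2\sqrt d+2$. Apply \eqref{eq:W} to the complement of $X$, and use Lemma \ref{le:basic} once more.
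\end{proof}

\end{document}
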